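\documentclass[aps,a4paper,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathbb B}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\title{Magnetic monopoles of arbitrary charge with internal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the BPS monopoles of the $SU(2)\times Z_2$ model of Bazeia, Marques and Menezes, with no assumption of symmetry. The neutral field produces a radial permeability $P(r)$, which we take to be regular and positive up to a finite or infinite radius. We prove that monopoles exist if and only if $P/r^2$ is integrable at the outer end. Their energy is then $4\pi N$, and those of charge $N$ are in one-to-one correspondence with rational maps of degree $N$, up to rotations of the target sphere. This extends the correspondence known in Euclidean and hyperbolic space to media with no prescribed asymptotic form. In particular, there are compact monopoles of every charge, including solutions with axial and Platonic symmetry.
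\end{abstract}
\maketitle

\section{Introduction}

Magnetic monopoles are the topological structures of non Abelian gauge theories in three spatial dimensions \cite{tH,Po}. In the Bogomol'nyi-Prasad-Sommerfield (BPS) limit \cite{PS,Bo} they obey first order equations, whose solutions come in continuous families at every magnetic charge. Spherical symmetry selects just one member of these families, with unit charge.

In this work we study the model of Bazeia, Marques and Menezes \cite{BMM}, in which a neutral scalar field controls the magnetic permeability. These authors found numerically that the spherical monopole can develop internal structure, and can be confined to a ball of finite radius. Related models support small and hollow monopoles \cite{BMO,BB1} and monopoles with an internal modulus \cite{BB2}. Bazeia, Liao and Marques \cite{BLM} wrote the first order equations without symmetry for a medium made of scalar impurities. Silva and Mohammadi \cite{SM} recently settled existence and uniqueness for power-law media in the spherical sector. The solutions constructed in these papers are spherically symmetric and have unit charge.

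A second motivation comes from geometry, since a permeability acts as a conformal factor of the spatial metric. Jarvis \cite{J} showed that Euclidean monopoles correspond to rational maps, and Jarvis and Norbury \cite{JN} proved the same in hyperbolic space. These results cover two permeabilities, $P=\text{const}$ and $P\propto r_*^2-r^2$. For a real analytic, rotationally symmetric and nonparabolic metric, Oliveira classified the spherically symmetric monopoles \cite[Theorem 10]{O1}. Gluing gives well separated monopoles on asymptotically flat manifolds \cite{Fl} and, at large mass, on asymptotically conical ones \cite{O2}. In the conical case Fadel derived the boundary behavior and the energy formula from finiteness of the energy \cite{Fa}. The compact monopoles of Ref.~\cite{BMM} lead to a metric that is neither conical nor hyperbolic at infinity.

Here we find all the monopoles, of every charge, for any radial permeability that is positive at the origin and has a bounded continuous derivative, in the region enclosed by its first zero. The radial scattering method and the Hermitian matrix formulation are due to Jarvis, and we also use the projector ansatz of Ioannidou and Sutcliffe \cite{IS} and Donaldson's solution of the Dirichlet problem \cite{Do}. What is new is a set of estimates that need no asymptotic model for the medium. Below we introduce the model, state and prove the classification, apply it to the examples of Ref.~\cite{BMM}, and end with some open questions.

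\section{The general model}

\subsection{First order equations}

We work in $(3,1)$ dimensions with the Lagrangian density of Ref.~\cite{BMM},
\be
\mathcal L=-\frac{P(\phi)}4F^a_{\mu\nu}F^{a\mu\nu}-\frac1{2P(\phi)}D_\mu\chi^aD^\mu\chi^a-\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac{W_\phi^2}{2r^4}.
\ee
The gauge coupling and the vacuum value of $|\chi|$ are scaled to one. We take static fields with $A_0=0$ and use isovector notation, with $D_i\chi=\partial_i\chi+A_i\times\chi$ and $B_i=-\frac12\epsilon_{ijk}F_{jk}$. Angular derivatives $d_S$, $D_S$, $\Delta_S$ refer to the unit sphere, and $\av{\cdot}$ is the mean over it. The Bianchi identity lets us write the energy density as
\be
\mathcal E=\frac{|D\chi-PB|^2}{2P}+\frac12\Big(\partial_r\phi\mp\frac{W_\phi}{r^2}\Big)^2+\frac{|d_S\phi|^2}{2r^2}+\partial_i(\chi\cdot B_i)\pm\frac{\partial_rW}{r^2}.
\ee
The last two terms are divergences. The BPS configurations are those for which the squares vanish, and they solve the equations of motion. They satisfy $\phi=\phi(r)$, $\phi'=\pm W_\phi/r^2$ and
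\be\label{bps}
D_i\chi=P(r)B_i,\qquad P(r)\equiv P(\phi(r)).
\ee
Antimonopoles follow from $\chi\to-\chi$. Thus the permeability is radial in every BPS state, even when the monopole has no symmetry.

We assume throughout that there is a radius $r_*\in(0,\infty]$ such that
\be\label{hyp}
P\in C^1[0,r_*),\qquad P>0\ \text{on }[0,r_*),\qquad \sup|P'|<\infty,\qquad \lim_{r\to r_*}P=0\ \text{ if } r_*<\infty .
\ee
Let $\BB=\{r<r_*\}$. By a \emph{monopole} we mean a $C^1$ solution of Eq.~\eqref{bps} in $\BB$ with $\sup|\chi|=1$ and finite energy $E=\int_\BB P^{-1}|D\chi|^2d^3x$. We leave out the energy of the neutral field, which is the same for all of them. Gauge transformations are $C^2$ maps $\BB\to SU(2)$. Define
\be\label{G}
G=\int_r^{r_*}\frac{P(s)}{s^2}\,ds .
\ee
Directions are labelled by the stereographic coordinate $z=e^{i\varphi}\tan(\theta/2)$. We write $\mathrm{Rat}_N$ for the space of rational maps $R(z)$ of degree $N$, on whose values $SU(2)$ acts by M\"obius transformations.

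\medskip\noindent\textbf{Theorem.} \emph{Assume \eqref{hyp}.}
\begin{enumerate}
\item[(i)] \emph{If the integral \eqref{G} diverges, every monopole has zero energy.}
\item[(ii)] \emph{If it converges, every monopole has $|\chi|\to1$ uniformly as $r\to r_*$. The degree $N$ of $\chi/|\chi|$ near the boundary is nonnegative, and}
\be\label{main}
E=4\pi N,\qquad 1-\av{|\chi|}=(N+o(1))\,G .
\ee
\item[(iii)] \emph{If it converges, then for every $N\ge0$ the gauge classes of monopoles of charge $N$ are in bijection with $\mathrm{Rat}_N/SU(2)$. A spatial rotation $O$ acts by $R\mapsto R\circ O^{-1}$.}
\end{enumerate}

For $N\geq1$ the monopoles therefore depend on $4N-1$ real parameters. The integral converges whenever $P$ is bounded, and in particular whenever $r_*<\infty$.

To prepare the proof, set
\be
\rho=\int_0^r\frac{ds}{P(s)},\qquad h=\frac rP,\qquad \gamma=\frac{d\mathbf x^2}{P^2}=d\rho^2+h^2d\Omega^2 .
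\ee
A dot will denote $d/d\rho$. By \eqref{hyp}, $\rho$ runs over $[0,\infty)$ and $h/\rho\to1$ at the origin. Also $\dot h/h=P/r-P'$ is bounded for $\rho\ge1$, so $h\le e^{C_0\rho}$ for large $\rho$. We have $G=\int_\rho^\infty h^{-2}d\rho$. In an oriented orthonormal frame $(1,2)$ of the unit sphere, Eq.~\eqref{bps} reads
\be\label{comp}
h^2D_\rho\chi=-F_{12},\qquad D_1\chi=F_{\rho2},\qquad D_2\chi=-F_{\rho1}.
\ee
These are the Bogomol'nyi equations of the metric $\gamma$. The energy inside the sphere of radius $\rho$ is
\be
E(\rho)=\int_0^\rho\!\!\int\big(h^2|D_\rho\chi|^2+|D_S\chi|^2\big)\,d\Omega\,d\rho .
\ee
Write $a=|\chi|$, $n=\chi/a$ and $\Delta_\gamma=h^{-2}(\partial_\rho h^2\partial_\rho+\Delta_S)$. The Bianchi identity gives $D_i(P^{-1}D_i\chi)=0$, and hence
\be\label{sub}
\Delta_\gamma a^2=2|D\chi|_\gamma^2,\qquad \Delta_\gamma a=a|Dn|^2_\gamma\quad\text{where }a>0 .
\ee
The function $a$ is subharmonic across its zeros too, since it is the limit of the subharmonic functions $\sqrt{a^2+\delta^2}$. For $y=\av{a^2}$ we get $h^2\dot y=E(\rho)/2\pi$. As $E(\rho)$ is nondecreasing, any solution with $a\le1$ obeys
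\be\label{ybound}
\frac{E(\rho)\,G(\rho)}{2\pi}\le 1-y(\rho).
\ee
This proves part (i). From now on $G<\infty$.

\subsection{Boundary behavior and energy}

We start with a standard regularity statement, in the form needed for our coefficients.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\frac12\le p\le2$ and $|\nabla p|\le1$ on the unit ball. Let $(A,\chi)\in W^{1,2}$ solve $D\chi=pB$ with $|\chi|\le1$. If $\|B\|_{L^2}$ is below a universal constant, then after a continuous gauge transformation $(A,\chi)$ is bounded in $C^{1,1/2}$ on the half ball by a universal constant. A bound on $\nabla^2p$ gives a bound in $C^{2,1/2}$.}

\medskip\noindent\emph{Proof.} Uhlenbeck's theorem \cite{U} gives a $W^{2,2}$ gauge transformation after which $\partial_iA_i=0$ and $\|A\|_{W^{1,2}}\le C\|B\|_{L^2}$. In this gauge
\[
\Delta\chi=-2A_i\times\partial_i\chi-A_i\times(A_i\times\chi)+(\partial_i\log p)D_i\chi,\qquad
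(\operatorname{curl}A)_i=-p^{-1}D_i\chi-\tfrac12\epsilon_{ijk}A_j\times A_k .
\]
Since $A\in L^6$, the first equation gives $\chi\in W^{2,3/2}\subset W^{1,3}$ on a smaller ball. The second then gives $A\in W^{1,3}$, so $A\in L^q$ for all $q<\infty$. Two more rounds give bounds in $W^{1,q}$ and in $W^{2,q}$ for all $q<\infty$. If $\nabla^2p$ is bounded, a further round gives $W^{3,q}$. \qed

On a ball of radius $\lambda$ about $x_0$, the rescaled fields $\lambda A$ and $\lambda\chi/P(x_0)$ solve the equation of Lemma 1 with $p=P/P(x_0)$. Choose $\lambda=P(x_0)/(2+2\sup|P'|)$. Then the ball lies in $\BB$, $p$ meets the hypotheses, and $|\rho-\rho(x_0)|\le1$ on the ball. The rescaled $\|B\|^2_{L^2}$ is bounded by a constant times the energy in the ball, which tends to zero as $\rho(x_0)\to\infty$. A function that is bounded in $C^{1/2}$ obeys $\sup|\cdot|\le C\|\cdot\|_{L^2}^{1/4}$. Every monopole therefore satisfies
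\be\label{small}
|D_\rho\chi|+h^{-1}|D_S\chi|\longrightarrow0\quad\text{uniformly as }\rho\to\infty .
\ee

We now prove part (ii). For a Lipschitz function $w$ on the unit sphere and $0<t\le\frac12$ one has an inequality of Brezis-Gallou\"et type \cite{BG},
\[
\sup|w-\av w|\le C\big(t\sup|d_Sw|+|\log t|^{1/2}\|d_Sw\|_{L^2}\big).
\]
It follows by comparing $w$ with its mean over a disc of radius $t$, because the Green function averaged over that disc has Dirichlet integral $O(|\log t|)$. Take $t=e^{-C_0\rho}$ and use \eqref{small}. Whenever $|d_Sw|\le|D_S\chi|$, we obtain
\be\label{log}
\sup_{S^2}|w-\av w|\le o(1)+C\rho^{1/2}\|d_Sw\|_{L^2(S^2)} .
\ee

\emph{A sequence of spheres.} The function $\kappa(\rho)=\int|D_S\chi|^2d\Omega$ is continuous and integrable. For each $\delta>0$, the radii with $\rho\kappa\geq\delta$ occupy a measure $o(T)$ in $[T/2,T]$. In particular, there are $\rho_j\to\infty$ with $\rho_j\kappa(\rho_j)\to0$. The mean $\av a$ is nondecreasing, so \eqref{log} shows that $a$ tends uniformly to a constant on these spheres. By the maximum principle the constant is $\sup a=1$. Hence $\av a\to1$ and $y\to1$.

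\emph{The flux.} Let $f(\rho)=4\pi h^2\partial_\rho\av a$. This is the mass of the positive measure $\Delta_\gamma a$ inside the sphere, so it is nondecreasing. It is bounded, because
\[
\frac{fG}{4\pi}\le1-\av a\le1-y\le\frac{EG}{2\pi}.
\]
On a sphere where $\chi\ne0$, Eq.~\eqref{comp} and 't Hooft's identity \cite{tH} give
\be\label{flux}
f=-\int n\cdot F_{12}\,d\Omega=4\pi\deg n-\int n\cdot(D_1n\times D_2n)\,d\Omega .
\ee
The last integral tends to zero along $\rho_j$. Thus $f$ increases to $4\pi N$ for some integer $N\ge0$.

Put $q=4\pi N-f\ge0$. Fix a small $\delta$ and consider a large radius with $\rho\kappa<\delta$. There $a>\frac12$ by \eqref{log}, and $\deg n=N$ by \eqref{flux}. Equations \eqref{flux} and \eqref{sub} then give
\[
q\le\tfrac12\int|D_Sn|^2d\Omega\le\int a|D_Sn|^2d\Omega\le-\dot q .
\]
These radii form an open set of density one, and $q$ is nonincreasing everywhere. It follows that
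\be\label{q}
q(\rho)\le e^{-\rho/2}\quad\text{for large }\rho .
\ee

\emph{Uniform convergence.} Fix $\epsilon>0$ and let $w=\max(1-\epsilon-a,0)$. For large $T$, \eqref{log} provides radii $\rho_-\in[T/2,T]$ and $\rho_+>T+1$ at which $w$ vanishes on the whole sphere. On the shell between them,
\[
\int|dw|_\gamma^2\,d\mathrm{vol}_\gamma=\int w\,\Delta_\gamma a\,d\mathrm{vol}_\gamma\le q(\rho_-)\le e^{-T/4}.
\]
So $\|d_Sw\|^2_{L^2}\le e^{-T/4}$ on some sphere with $\rho\in[T,T+1]$. Since $\av w\le1-\av a\to0$, Eq.~\eqref{log} shows that $\sup w=o(1)$ on that sphere. By \eqref{small} the same holds at $\rho=T$. As $\epsilon$ is arbitrary, $a\to1$ uniformly, and $N$ is the degree of $n$ on all large spheres.

\emph{The energy.} Integrating $4\pi h^2\partial_\rho\av a=f$ and $2\pi h^2\dot y=E(\rho)$ from $\rho$ to infinity gives
\[
1-\av a=(N+o(1))G,\qquad 1-y=\Big(\frac E{2\pi}+o(1)\Big)G .
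\]
Uniform convergence implies $1-y=(2+o(1))(1-\av a)$. Hence $E=4\pi N$, and part (ii) is proved.

\subsection{From monopoles to rational maps}

Let $\Phi=\chi\cdot\sigma/2$ and $\nabla=\partial-iA\cdot\sigma/2$, where $\sigma$ are the Pauli matrices. Equations \eqref{comp} are equivalent to
\be\label{lax}
[\nabla_\rho+\Phi,\nabla_{\bar z}]=0,\qquad 2h^2D_\rho\Phi=-(1+|z|^2)^2[\nabla_z,\nabla_{\bar z}] .
\ee
Following Hitchin \cite{Hi} and Jarvis \cite{J}, define $S(\rho,z)\in SL(2,\mathbb C)$ along each ray by
\be\label{scat}
(\nabla_\rho+\Phi)S=0,\qquad S(0,z)=1 .
\ee
The matrix $\nabla_{\bar z}S$ obeys the same linear equation and vanishes at $\rho=0$, so $\nabla_{\bar z}S=0$. For any nonzero solution $s=Sv$ we have $|\partial_\rho\log|s|^2|\le a\le1$.

\medskip\noindent\textbf{Lemma 2.} \emph{For each $z$ there is a unique line $\ell(z)\subset\mathbb C^2$ of initial data $v$ for which $Sv$ decays. Unit vectors in it satisfy $|Sv|^2\le e^{-\rho+o(\rho)}$, uniformly in $z$. Moreover $\ell(z)=[1:R(z)]$ with $R\in\mathrm{Rat}_N$.}

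\medskip\noindent\emph{Proof.} Work along a ray in a gauge with $A_\rho=0$. The unit vector $\xi=s^\dagger\sigma s/|s|^2$ satisfies $\dot\xi=-\chi+(\chi\cdot\xi)\xi$. For the angle $\alpha\in(0,\pi)$ between $\xi$ and $n$ this gives
\[
\dot\alpha\ge a\sin\alpha-|D_\rho n|,\qquad \partial_\rho\log|s|^2=-a\cos\alpha .
\]
For large $T$, let $\ell_T(z)$ be the line of initial data for which $\alpha(T)=0$. Fix a small $\epsilon>0$. By \eqref{small} and part (ii), there is a radius $\rho_\epsilon$, independent of $z$ and $T$, beyond which $\dot\alpha>0$ whenever $\alpha=\epsilon$. A solution that starts in $\ell_T$ therefore has $\alpha\le\epsilon$ on $[\rho_\epsilon,T]$. Thus unit vectors in $\ell_T$ satisfy $|S(\rho)v|^2\le e^{-\rho+o(\rho)}$, uniformly in $z$ and in $T\ge\rho$.

For unit vectors $v\in\ell_T$ and $v'\in\ell_{T'}$ with $T'\ge T$, we have
\[
|v\wedge v'|=|S(T)v\wedge S(T)v'|\le e^{-T+o(T)}.
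\]
So $\ell_T$ converges uniformly to a line $\ell$ with the stated decay. No second line can decay, because $\det S=1$.

Let $v(z)$ be a local unit section of $\ell_T$ and $s=S(T)v$. Then $v\wedge\partial_{\bar z}v=s\wedge\nabla_{\bar z}s$. Differentiating $(n\cdot\sigma)s=s$ bounds this by $C|s|^2|D_Sn|\le C|D_S\chi|$. Along $T=\rho_j$ it tends to zero in $L^2$. In affine charts $\ell$ is therefore a continuous weak solution of the Cauchy-Riemann equation, so it is holomorphic. Finally, $S(T,\cdot)$ is homotopic to the constant map $1$, which gives $\deg\ell=\deg\ell_T=\deg n=N$. \qed

A gauge transformation $U$ replaces $S$ by $USU(0)^{-1}$ and $\ell$ by $U(0)\ell$. We thus obtain a map from gauge classes to $\mathrm{Rat}_N/SU(2)$, and it commutes with rotations. It remains to show that this map is bijective.

Put $\HH=S^\dagger S$. In the frame $S$ we have $\Phi=-\frac12\HH^{-1}\partial_\rho\HH$, $\nabla_z=\partial_z+\HH^{-1}\partial_z\HH$ and $\nabla_{\bar z}=\partial_{\bar z}$. The second equation in \eqref{lax} becomes the analogue of Jarvis's equation,
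\be\label{jar}
\TT(\HH)\equiv\partial_\rho(\HH^{-1}\partial_\rho\HH)+\frac{(1+|z|^2)^2}{h^2}\,\partial_{\bar z}(\HH^{-1}\partial_z\HH)=0 .
\ee
In terms of $L=\partial_\rho^2+h^{-2}\Delta_S$, which differs from $\Delta_\gamma$, it reads
\be\label{semi}
L\HH=\partial_\rho\HH\,\HH^{-1}\partial_\rho\HH+\frac{(1+|z|^2)^2}{h^2}\,\partial_{\bar z}\HH\,\HH^{-1}\partial_z\HH .
\ee
For a monopole, $\HH$ is $C^1$ and solves this equation weakly. The $L^q$ and Schauder estimates then make it $C^2$ for $\rho>0$. Conversely, take a positive $C^2$ solution with $\det\HH=1$ and put $S=\HH^{1/2}$. The conditions $(\nabla_\rho+\Phi)S=0=\nabla_{\bar z}S$ define $C^1$ fields that solve \eqref{lax}.

Positive Hermitian matrices with unit determinant form hyperbolic three-space. The distance $d(\HH_1,\HH_2)$ is the logarithm of the largest eigenvalue of $\HH_1^{-1}\HH_2$, and $|\chi|$ is the speed of the curve $\rho\mapsto\HH$. Let $|\TT(\HH)|$ be the operator norm with respect to $\HH$. The next inequalities are versions of familiar ones for Hermitian-Yang-Mills metrics \cite{Do,Si}.

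\medskip\noindent\textbf{Lemma 3.} \emph{If $v(z)\neq0$ is holomorphic, then $L\log(v^\dagger\HH v)\ge-|\TT(\HH)|$. For $d=d(\HH_1,\HH_2)$ one has $Ld\ge-|\TT(\HH_1)|-|\TT(\HH_2)|$ wherever $d>0$.}

\medskip\noindent\emph{Proof.} Add a coordinate $\vartheta$ on which $\HH$ does not depend, put $\zeta=\rho+i\vartheta$, and add $\partial_\vartheta^2$ to $L$. Let $v(\zeta,z)$ be holomorphic. For $\partial=\partial_\zeta$ or $\partial_z$, set $\nabla v=\partial v+\HH^{-1}\partial\HH\,v$. With inner products taken in $\HH$,
\[
\bar\partial\partial\log|v|^2=\frac{|v|^2|\nabla v|^2-|(v,\nabla v)|^2}{|v|^4}+\frac{(v,\bar\partial(\HH^{-1}\partial\HH)v)}{|v|^2}.
\]
Hence $L\log|v|^2\ge(v,\TT v)/|v|^2$, with equality where both derivatives $\nabla v$ vanish. This proves the first claim.

At a point where $d>0$, choose an affine $v(\zeta,z)$ whose value is the top eigenvector of $\HH_1^{-1}\HH_2$ and whose derivatives $\nabla v$ for $\HH_1$ vanish. The function $d-\log|v|^2_{\HH_2}+\log|v|^2_{\HH_1}$ is nonnegative and vanishes at that point. So $L$ applied to it is nonnegative there, which is the second claim. \qed

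Given $R$, let $\Pi(z)$ be the orthogonal projector on $[1:R(z)]$. For a profile $u(\rho)$ consider, as in Ref.~\cite{IS},
\be\label{model}
\HH_R=e^{-u}\Pi+e^{u}(1-\Pi).
\ee
Let $J=(1+|z|^2)^2|R'|^2/(1+|R|^2)^2$, whose mean is $\av J=N$. Holomorphy gives $\partial_z\Pi=(1-\Pi)\partial_z\Pi$ and $\Delta_S\Pi=J(1-2\Pi)$. Therefore $\HH_R^{-1}\partial_z\HH_R=(e^{-2u}-1)\partial_z\Pi$, and
\be\label{err}
\TT(\HH_R)=\Big(\frac{J(1-e^{-2u})}{h^2}-\ddot u\Big)(2\Pi-1).
\ee
In the rest of this section we take $u=\log\cosh\rho$.

We can now prove injectivity. For a monopole with map $R$, take unit vectors $v\in\ell$ and $v^\perp\perp\ell$. Lemma 2 gives
\[
2\cosh d(\HH,\HH_R)=e^u|Sv|^2+e^{-u}|Sv^\perp|^2\le e^{o(\rho)} .
\]
Suppose two monopoles have the same class of rational maps. After a constant gauge transformation they have the same $R$. Then $d=d(\HH_1,\HH_2)$ is $o(\rho)$ uniformly, vanishes at $\rho=0$, and satisfies $Ld\ge0$ where it is positive. The maximum principle gives $d\le\delta(1+\rho)$ for every $\delta>0$, so $\HH_1=\HH_2$. Hence $U=S_2S_1^{-1}$ takes values in $SU(2)$. It intertwines $\nabla_\rho+\Phi$, $\nabla_{\bar z}$ and their adjoints, so it maps one monopole to the other. It is continuous at the origin and relates two $C^1$ connections, which makes it $C^2$.

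\subsection{From rational maps to monopoles}

Fix $R\in\mathrm{Rat}_N$, and define
\be
k(\rho)=\sech^2\rho+4\max J\,\frac{\tanh^2\rho}{h^2},\qquad \beta(\rho)=\int_0^\infty\min(\rho,s)\,k(s)\,ds .
\ee
The function $k$ is integrable, because $h\sim\rho$ at the origin and $G<\infty$. Hence $\beta\le C\rho$, and $\beta=o(\rho)$ at infinity.

\emph{Solutions on shells.} For $j\ge2$ choose a smooth $h_j$ on $[1/j,j]$ with $|h_j/h-1|\le1/j$ and $|\dot h_j-\dot h|\le1/j$. Until we pass to the limit, $\TT$, $L$ and $\gamma$ are built with $h_j$. By \eqref{err}, $|\TT(\HH_R)|\le k$.

We use Donaldson's theorem \cite[Theorem 1]{Do}: on a holomorphic bundle over a compact K\"ahler manifold with nonempty boundary, every smooth boundary metric extends to a unique smooth Hermitian metric with $i\Lambda F=0$. Apply it to the trivial rank two bundle over $[1/j,j]\times S^1\times S^2$, with the product K\"ahler metric $h_j^{-2}(d\rho^2+d\vartheta^2)+d\Omega^2$ and boundary data $\HH_R$. By uniqueness the solution $\HH_j$ is independent of $\vartheta$, so it solves \eqref{jar}. The trace of that equation is $L\log\det\HH_j=0$, which gives $\det\HH_j=1$.

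Let $b_j$ solve $\ddot b_j=-k$ and vanish at both ends of $[1/j,j]$. The Green function of the interval gives $b_j\le\beta$, $|\dot b_j(1/j)|\le C$ and $|\dot b_j(j)|\le\beta(j)/j$. Lemma 3 and the maximum principle yield
\be\label{c0}
d(\HH_j,\HH_R)\le b_j\le\beta .
\ee

\emph{Radial derivatives.} The curve $\HH_R$ has speed at most one, and it meets $\HH_j$ at both ends. By \eqref{c0}, the Higgs field of $\HH_j$ satisfies $|\chi_j|\le C$ at $\rho=1/j$ and $|\chi_j|\le1+\beta(j)/j$ at $\rho=j$. The function $|\chi_j|^2$ is subharmonic for $\Delta_\gamma$, while $G_j=\int_\rho^jh_j^{-2}d\rho$ is harmonic. Therefore
\be\label{higgs}
|\chi_j|^2\le\Big(1+\frac{\beta(j)}j\Big)^2+C^2\,\frac{G_j(\rho)}{G_j(1/j)} .
\ee
Since $G_j\le4G$ and $G_j(1/j)\to\infty$, the right side tends to $1$ locally uniformly for $\rho>0$.

\emph{Angular derivatives.} On a fixed compact shell, \eqref{c0} bounds $\HH_j$ and its inverse. The trace of \eqref{semi} then gives $L\tr\HH_j\ge c|d\HH_j|^2$ with $c>0$. Integrating against a cutoff function bounds $d\HH_j$ in $L^2_{\rm loc}$, uniformly in $j$.

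If $O$ is a rotation through an angle $\tau$, then $\HH_j\circ O$ is another solution. Put $d_O=d(\HH_j,\HH_j\circ O)$. By Lemma 3, the smooth function $d_O^2$ satisfies $Ld_O^2\ge0$. Its integral over a compact shell is at most $C\tau^2$. The local maximum principle \cite[Theorem 9.20]{GT} gives $d_O\le C\tau$ on smaller shells. At $\rho=1/j$ the boundary data give $d_O\le C\tau/j$. Comparison with a multiple of $\rho$ then shows that $d_O\le C\tau\rho$ on $[1/j,1]$.

\emph{The limit.} The right side of \eqref{semi} is now locally bounded, uniformly in $j$. The $L^q$ and Schauder estimates \cite{GT} give local $C^{2,1/2}$ bounds. A subsequence converges in $C^2_{\rm loc}$ to a solution $\HH$ of \eqref{jar} on $\rho>0$, with
\be\label{lim}
d(\HH,\HH_R)\le\beta,\qquad |\chi|\le1,\qquad |\HH-1|+|d_S\HH|\le C\rho\quad(\rho\le1).
\ee

\emph{The origin.} By \eqref{lim}, the Cartesian gradient of $\HH$ is bounded near the origin. Apply the same interior estimates to $(\HH-1)/\lambda$ on the shell $\lambda<\rho<4\lambda$, rescaled to unit size. They show that the second derivatives of $\HH$ are $O(1/r)$. In the gauge $S=\HH^{1/2}$ the fields are thus bounded, with gradients $O(1/r)$, so they form a $W^{1,2}$ solution across the origin.

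On a ball of small radius $\lambda$ about the origin, the rescaled norm of $B$ is $\lambda^{1/2}\|B\|_{L^2}$, which tends to zero. Lemma 1 gives a continuous gauge transformation $U$, with $U(0)=1$, that makes the fields $C^1$ there. Away from the origin $U$ relates two $C^1$ connections, so it is $C^2$. Cutting off $\log U$ extends it to $\BB$. We obtain a $C^1$ solution in $\BB$. Its scattering matrix \eqref{scat} is $U\HH^{1/2}$, so its Hermitian matrix is still $\HH$.

\emph{Finite energy.} Let $v(z)$ be a local holomorphic section of $[1:R(z)]$, and put $\psi=\log(v^\dagger\HH v/v^\dagger v)$. This function is globally defined. Since $\Delta_S\log v^\dagger v=J$, Lemma 3 gives $L\psi\ge-J/h^2$. Averaging over the sphere shows that $\partial_\rho\av\psi-NG$ is nondecreasing. By \eqref{lim}, $\psi=-\rho+o(\rho)$, so this nondecreasing function has limit $-1$. As $|\partial_\rho\psi|\le a$, we conclude that
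\be
\av a\ge-\partial_\rho\av\psi\ge1-NG .
\ee
In particular $\sup a=1$. Also $1-y\le2(1-\av a)\le2NG$, and \eqref{ybound} gives $E(\rho)\le4\pi N$ for all $\rho$. The solution is therefore a monopole. Since $\psi\to-\infty$, its decaying line is $[1:R(z)]$. This completes the proof of the Theorem. \qed

\section{Specific examples}

\subsection{A simple model}

The first source field of Ref.~\cite{BMM} is $\phi=\tanh(1/r)$, which comes from $W=\phi^3/3-\phi$. The permeabilities considered there are $P=1+\phi^2$ and $P=\phi^2$. Both satisfy \eqref{hyp} with $r_*=\infty$, and both are bounded. Each medium therefore supports monopoles of every charge. By \eqref{main} their tails are
\be
1-\av{|\chi|}\sim\frac Nr\quad(P=1+\phi^2),\qquad 1-\av{|\chi|}\sim\frac N{3r^3}\quad(P=\phi^2).
\ee

The spherical solution corresponds to $R=z$. Indeed, for this map uniqueness forces $\HH$ to be covariant under all rotations. It then has the form \eqref{model} for some profile $u$, and \eqref{err} reduces to $\ddot u=(1-e^{-2u})/h^2$. With $H=\dot u$ and $K=e^{-u}$ this becomes
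\be
H'=\frac{P(1-K^2)}{r^2},\qquad K'=-\frac{HK}P ,
\ee
the system solved numerically in Ref.~\cite{BMM}. The argument applies to every $P$ in part (iii) of the Theorem.

The spherical solution is one point of the three-dimensional space $\mathrm{Rat}_1/SU(2)$. Thus a single monopole keeps three moduli at fixed energy, although the medium breaks translation invariance.

\subsection{Compact monopoles}

The second source field of Ref.~\cite{BMM} comes from $W=\frac37\phi^{7/3}-\frac35\phi^{5/3}$. It is
\be\label{cphi}
\phi=\tanh^3\Big(\frac1{3r}-\frac1{3r_0}\Big)\quad(r\le r_0),\qquad \phi=0\quad(r>r_0).
\ee
For $P=1+\phi^2$ the Theorem applies with $r_*=\infty$, and for $P=\phi^2$ it applies with $r_*=r_0$. In the second case we must still show that the solutions in the ball join an exterior vacuum. As in Ref.~\cite{BMM}, a region with $P=0$ and $D\chi=0$ solves \eqref{bps} and carries no energy.

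\medskip\noindent\textbf{Proposition.} \emph{Assume \eqref{hyp} with $r_*<\infty$. Suppose that $P$, extended by zero, is $C^2$ and nonincreasing near $r_*$. Then every monopole has a gauge in which $A$ and $\chi$ extend continuously to $\mathbb R^3$, with $|\chi|=1$ and $D\chi=0$ for $r>r_*$.}

\medskip\noindent\emph{Proof.} Here $P'(r_*)=0$, so $\dot h/h\to0$ and $h=e^{o(\rho)}$. For large $\rho$, $q(\rho)$ is the integral of $\mu=a|Dn|^2_\gamma$ over the region beyond $\rho$. Interpolating between \eqref{q} and the $C^{2,1/2}$ bounds of Lemma 1 gives
\[
|Dn|_\gamma+|d\mu|_\gamma\le Ce^{-2c\rho}\quad\text{for some }c>0 .
\]
For a rotation $O$ through an angle $\tau$, put $w=a-a\circ O$. By \eqref{sub},
\[
|h^2\Delta_\gamma w|\le C\tau h^3e^{-2c\rho}\le C\tau e^{-c\rho}.
\]
Moreover, $w\to0$ at infinity, and $|w|\le C\tau$ on a fixed large sphere. The function $b=\int_\rho^\infty(1-e^{-cs})h^{-2}ds$ satisfies $h^2\Delta_\gamma b=-ce^{-c\rho}$ and $0<b\le G$. The maximum principle gives $|w|\le C\tau b$, and so $|d_Sa|\le CG$.

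Monotonicity of $P$ gives $G\le P/r$ near $r_*$, so that $\int^\infty G\,d\rho\le\int^{r_*}dr/r<\infty$. Thus $\sup_{S^2}|D_S\chi|\le C(G+e^{-c\rho})$ is integrable in $\rho$ and tends to zero.

Choose a gauge with $A_\rho=0$ near the boundary. By \eqref{comp}, the angular components of $A$ converge uniformly as $\rho\to\infty$. So does $\chi=an$, since $|\partial_\rho n|\le Ce^{-2c\rho}$ and $a\to1$. Because $D_S\chi\to0$ uniformly, the limits satisfy $D_S\chi=0$. Extending these limits to $r>r_*$, independently of $r$, proves the claim. \qed

The permeability $P=\phi^2$ built from \eqref{cphi} meets these hypotheses. Hence \emph{every rational map of degree $N$ gives a compact monopole of charge $N$ and energy $4\pi N$, supported in $r\le r_0$, and there are no other BPS monopoles in this medium.} Near the boundary
\be\label{seven}
G\sim\frac{(r_0-r)^7}{7\cdot3^6\,r_0^{14}},\qquad 1-\av{|\chi|}\sim NG .
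\ee
This establishes, for all charges, the seventh power law found in Ref.~\cite{BMM} for the spherical solution.

\subsection{Internal structure}

By the Theorem, a monopole has exactly the rotational symmetries of its rational map, in any of these media. The map $R=z^N$ gives axially symmetric monopoles of every charge. The symmetric maps of Houghton, Manton and Sutcliffe \cite{HMS} give tetrahedral, cubic and icosahedral monopoles with $N=3$, $4$ and $7$. For the medium of Eq.~\eqref{seven}, all of them are compact.

Some of these solutions have an exact hole at the center. Let $R$ be any nonconstant rational function of $z^2+z^{-2}$. An example is the cubic map
\be
R=\frac{z^4+2\sqrt3\,iz^2+1}{z^4-2\sqrt3\,iz^2+1}.
\ee
Such a map is unchanged by the half turns $z\to-z$, $z\to1/z$ and $z\to-1/z$ about the coordinate axes. By the proof of injectivity, each half turn is compensated by a gauge transformation that equals one at the origin. Each coordinate direction is reversed by one of these rotations, so $D_i\chi(0)=0$ for all $i$. The monopole energy density thus vanishes at the origin. This happens in every charge divisible by four and for every permeability in part (iii).

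At large charge a shell is unavoidable. Equations \eqref{ybound} and \eqref{main} give, for every monopole with $N\geq1$,
\be
\frac{E(\rho)}{E}\le\frac1{2NG(\rho)} .
\ee
In the compact model \eqref{seven}, the fraction of the energy at a depth greater than $tN^{-1/7}$ below $r_0$ is therefore at most $Ct^{-7}$, where $C$ depends only on $r_0$. All compact monopoles of large charge concentrate their energy in a thin layer at the boundary. This resembles the magnetic bags of Bolognesi \cite{Bag}, with the position of the wall fixed here by the medium.

\section{Ending comments}

We have classified the BPS monopoles of the $SU(2)\times Z_2$ model for all permeabilities that satisfy \eqref{hyp}. Convergence of the integral \eqref{G} decides whether monopoles exist. When they do, the medium changes their tails, their support and their internal structure, but they are always labelled by the same rational maps and have the same energy. The classification also applies to radial scalar impurities \cite{BLM} that satisfy \eqref{hyp}, since only Eq.~\eqref{bps} was used.

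The construction is an existence proof and does not give the fields in closed form. It does not cover permeabilities that vanish or diverge at the origin, or that depend on $|\chi|$, as in Refs.~\cite{BMO,SM}. Nor does it cover media without radial symmetry, for which the first equation in \eqref{lax} fails. It would be of interest to treat these cases and larger gauge groups, and to study the low energy dynamics of compact monopoles on the spaces of solutions found here.

\end{document}
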